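\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Gr\"unbaum's inequality for intrinsic and mixed volumes]{The sharp Gr\"unbaum inequality for intrinsic volumes and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a half-space containing the centroid of a convex body $K\subset\R^n$ cuts off a piece whose $i$th intrinsic volume is at least $(i/(n+1))^i$ times that of $K$. The same constant works for sections of $K$ through the centroid, for orthogonal projections of $K$, and for arbitrary mixed volumes, and it is optimal. We also find, for subspaces of every dimension, the sharp bound on the distance between the projection of the centroid and the centroid of the projection.
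\end{abstract}

\maketitle

\section{Introduction}

By a convex body we mean a compact convex subset of $\R^n$ that has interior points. The centroid of a convex body $K$ is
\[
c(K)=\frac1{|K|}\int_Kx\,dx .
\]
Here and below, $|\cdot|$ applied to a set denotes volume in the appropriate dimension. We write $P_E$ for the orthogonal projection onto a linear subspace $E$, and for a unit vector $u$ we put
\[
u^+=\{x\in\R^n:\ip xu\ge0\}.
\]

A classical theorem of Gr\"unbaum \cite{G} says that if $c(K)=0$, then
\[
|K\cap u^+|\ge\Bigl(\frac n{n+1}\Bigr)^n|K|.
\]
It has two well-known extensions to a subspace $E$ of dimension $k$ containing $u$:
\begin{equation}\label{eq:known}
\frac{|P_EK\cap u^+|}{|P_EK|}\ge\Bigl(\frac k{n+1}\Bigr)^k,
\qquad
\frac{|K\cap E\cap u^+|}{|K\cap E|}\ge\Bigl(\frac k{n+1}\Bigr)^k .
\end{equation}
The first is due to Stephen and Zhang \cite{SZ}. The second was proved by Myroshnychenko, Stephen, and Zhang \cite{MSZ}, following \cite{FMY} and \cite{MNRY}. A companion result of Fradelizi \cite{F}, which completes work of Makai and Martini \cite{MM}, compares $K\cap E$ with the parallel sections:
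\begin{equation}\label{eq:fradelizi}
|K\cap E|\ge\Bigl(\frac{k+1}{n+1}\Bigr)^k\max_{x\in\R^n}|K\cap(E+x)| .
\end{equation}

Stephen and Yaskin \cite{SY} studied what happens to these inequalities when volume is replaced by an intrinsic volume $V_i$ or by a dual volume. They extended \eqref{eq:fradelizi} to both families, but they extended \eqref{eq:known} only to dual volumes. To the best of our knowledge, the sharp constant in the half-space inequalities for $V_i$, $1<i<k$, has remained unknown, even for $E=\R^n$. In that case $K\cap u^+$ contains a translate of $\frac1{n+1}K$, which gives the constant $(n+1)^{-i}$.

Our main theorem solves this problem for all $i$, $k$, and $n$.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a convex body with $c(K)=0$. Let $E\subset G$ be subspaces of $\R^n$, let $1\le i\le\dim E$, and let $u\in E$ be a unit vector. Then
\begin{equation}\label{eq:main}
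V_i(P_GK\cap E\cap u^+)\ge\Bigl(\frac i{n+1}\Bigr)^i\max_{x\in G}V_i\bigl(P_GK\cap(E+x)\bigr).
\end{equation}
In particular,
\begin{align}
V_i(K\cap E\cap u^+)&\ge\Bigl(\frac i{n+1}\Bigr)^iV_i(K\cap E),\label{eq:sections}\\
V_i(P_EK\cap u^+)&\ge\Bigl(\frac i{n+1}\Bigr)^iV_i(P_EK).\label{eq:projections}
\end{align}
None of the three constants can be improved, for any $i$, $E$, and $G$.
\end{theorem}

Our proof does not use \eqref{eq:known}. For $i=\dim E$ it reproves both of those inequalities, and it strengthens the second one, since the central section in the denominator is replaced by the largest parallel section.

For $E=\R^n$ the inequality holds for all mixed volumes. Given convex bodies $\LL=(L_1,\dots,L_{n-i})$, write $V(K[i],\LL)$ for the mixed volume of $i$ copies of $K$ and the bodies $L_1,\dots,L_{n-i}$.

\begin{theorem}\label{thm:mixed}
Let $K\subset\R^n$ be a convex body with $c(K)=0$, and let $1\le i\le n-1$. For all convex bodies $\LL=(L_1,\dots,L_{n-i})$ and every unit vector $u$,
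\begin{equation}\label{eq:mixed}
V\bigl((K\cap u^+)[i],\LL\bigr)\ge\Bigl(\frac i{n+1}\Bigr)^iV(K[i],\LL).
\end{equation}
The constant is optimal already when all $L_j$ are Euclidean balls.
\end{theorem}

The plan of the proof of Theorem~\ref{thm:main} comes from a recent paper of Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY} on the distance between $c(K)$ and the centroid of $\partial K$. They regard surface area as an average, over all directions, of an \emph{unweighted} measure on parallel chords, whereas $c(K)$ is computed from the same chords \emph{weighted} by their lengths. They compare the two measures one direction at a time, and collapsing bodies show that the constant is sharp. We do the same with fibers of higher dimension.

Comparing weighted and unweighted fibers also settles a second question. Let $w_K(u)$ be the width of $K$ in the direction $u$. For $1\le k\le n-1$ and a nonnegative affine function $\ell\not\equiv0$ on $[0,1]$, put $I_j(\ell)=\int_0^1t^j\ell(t)^{k-1}\,dt$ and
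\begin{equation}\label{eq:Dnk}
D_{n,k}=\max_\ell\left\{\frac{I_{n-k+1}(\ell)}{I_{n-k}(\ell)}-\frac{I_1(\ell)}{I_0(\ell)}\right\}.
\end{equation}
The expression in braces is continuous and homogeneous of degree zero in $\ell$, so the maximum exists. It is positive, as one sees from $\ell\equiv1$.

\begin{theorem}\label{thm:centroids}
Let $K\subset\R^n$ be a convex body, let $E$ be a subspace of dimension $k$, $1\le k\le n-1$, and let $u\in E$ be a unit vector. Then
\begin{equation}\label{eq:width}
\bigl|\ip{P_Ec(K)-c(P_EK)}u\bigr|\le D_{n,k}\,w_K(u),
\end{equation}
and hence
\begin{equation}\label{eq:diam}
|P_Ec(K)-c(P_EK)|\le D_{n,k}\diam K .
\end{equation}
Both bounds are sharp.
\end{theorem}

The two extreme cases were known. For $k=1$ we get $D_{n,1}=\frac{n-1}{2(n+1)}$, which is the Minkowski--Radon inequality. The case $k=n-1$ is the theorem of Myroshnychenko, Tatarko, and Yaskin \cite{MTY}, who showed that $D_{n,n-1}$ increases to $0.2016\ldots$. Intermediate dimensions behave differently. The choice $\ell(t)=1-t$ gives $D_{n,k}\ge\frac{n-k+1}{n+1}-\frac1{k+1}$, so no constant smaller than $1$ works for all $n$ and $k$.

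Section~\ref{sec:outline} describes the argument and states two propositions, from which \eqref{eq:main} and \eqref{eq:mixed} are deduced in Section~\ref{sec:bounds}. The extremal examples are given in Section~\ref{sec:sharp}, and the one-dimensional tools in Section~\ref{sec:oned}. The propositions are proved in Sections~\ref{sec:prop1} and~\ref{sec:prop2}. Section~\ref{sec:centroids} contains the proof of \eqref{eq:width} and \eqref{eq:diam}.

\section{Outline of the proof}\label{sec:outline}

By Kubota's formula, $V_i$ is an average of the volumes of projections onto $i$-dimensional subspaces $F$. The volume of a projection measures the fibers over $F$ without regard to their size, while the hypothesis $c(K)=0$ concerns the same fibers weighted by their volumes. The next statement makes the required comparison for a single $F$.

\begin{proposition}\label{prop:fibers}
Let $K\subset\R^n$ be a convex body with $c(K)=0$. Let $Z$ and $F$ be mutually orthogonal subspaces with $\dim F=i\ge1$, and let $u$ be a unit vector orthogonal to $Z$. For $z\in Z$ put $K_z=\{x\in K:P_Zx=z\}$. Then
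\begin{equation}\label{eq:fibers}
|P_F(K_0\cap u^+)|\ge\Bigl(\frac i{n+1}\Bigr)^i\max_{z\in Z}|P_FK_z| .
\end{equation}
\end{proposition}

The vector $u$ need not lie in $F$. Thus $P_F(K_0\cap u^+)$ is in general not cut out of $P_FK_0$ by a half-space, and \eqref{eq:known} does not apply to it. Instead, we attach to each $x\in K$ the $i$th root of the projected volume of the cap through $x$. This is a concave function of $x$, so its value at the centroid is at least its mean. (For $i=n$ this is a familiar way to prove Gr\"unbaum's theorem.) We then bound the mean by comparing the distribution of this function with
\begin{equation}\label{eq:beta}
\beta(s)=\frac{\int_0^st^{i-1}(1-t)^{n-i}\,dt}{\int_0^1t^{i-1}(1-t)^{n-i}\,dt},\qquad0\le s\le1 .
\end{equation}
The constant in Theorem~\ref{thm:main} comes from the mean of this beta distribution:
\begin{equation}\label{eq:mean}
\int_0^1\bigl(1-\beta(s)\bigr)\,ds=\frac i{n+1}.
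\end{equation}

A general mixed volume is not an average of projection volumes. For Theorem~\ref{thm:mixed} we therefore use the following inequality for nested bodies.

\begin{proposition}\label{prop:nested}
Let $K'\subset K$ and $\LL=(L_1,\dots,L_{n-i})$ be convex bodies in $\R^n$, where $1\le i\le n-1$. Define $s\in(0,1]$ by $V(K'[i],\LL)=s^i\,V(K[i],\LL)$. Then
\begin{equation}\label{eq:nested}
|K'|\le\beta(s)\,|K| .
\end{equation}
\end{proposition}

For $i=1$ this can be derived from Diskant's inequality \cite[Section~7.2]{Sch}. The weaker bound with $\binom nis^i$ in place of $\beta(s)$ follows from the reverse Khovanskii--Teissier inequality of Lehmann and Xiao \cite{LX}. To prove \eqref{eq:nested} we pass to Okounkov bodies, for which the mixed volumes become volumes of sections. The idea of using Okounkov bodies for inequalities of this kind is due to Jiang and Li \cite{JL}.

\section{Proof of the bounds in Theorems~\ref{thm:main} and~\ref{thm:mixed}}\label{sec:bounds}

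In this section we take Propositions~\ref{prop:fibers} and~\ref{prop:nested} for granted.

\begin{proof}[Proof of \eqref{eq:main}]
Let $k=\dim E$, and let $dF$ be the invariant probability measure on the set of $i$-dimensional subspaces of $E$. Kubota's formula \cite[Section~5.3]{Sch} states that
\begin{equation}\label{eq:kubota}
V_i(L)=\alpha_{k,i}\int|P_FL|\,dF
\end{equation}
for every compact convex set $L\subset E$, where $\alpha_{k,i}>0$ depends only on $k$ and $i$. By translation invariance, it also holds when $L$ lies in a translate of $E$.

Put $Z=G\cap E^\perp$. Every translate of $E$ in $G$ has the form $E+z$ with $z\in Z$, and $P_Gx\in E+z$ if and only if $P_Zx=z$. Since $u\in G$, it follows that
\[
P_GK\cap(E+z)=P_GK_z,\qquad P_GK\cap E\cap u^+=P_G(K_0\cap u^+).
\]
Both $u$ and every subspace $F\subset E$ are orthogonal to $Z$, and $P_FP_G=P_F$. Hence \eqref{eq:kubota} and Proposition~\ref{prop:fibers} give, for each $z\in Z$,
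\[
\begin{aligned}
V_i(P_GK\cap E\cap u^+)&=\alpha_{k,i}\int|P_F(K_0\cap u^+)|\,dF\\
&\ge\Bigl(\frac i{n+1}\Bigr)^i\alpha_{k,i}\int|P_FK_z|\,dF
=\Bigl(\frac i{n+1}\Bigr)^iV_i\bigl(P_GK\cap(E+z)\bigr).
\end{aligned}
\]
This is \eqref{eq:main}. Taking $x=0$ with $G=\R^n$ and with $G=E$ yields \eqref{eq:sections} and \eqref{eq:projections}, respectively.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mixed}]
Let $\tau=\max_{x\in K}\ip xu>0$. For $t\le\tau$ put
\[
K^t=\{x\in K:\ip xu\ge t\},\qquad\phi(t)=V(K^t[i],\LL)^{1/i},
\]
and let $M=V(K[i],\LL)^{1/i}$. For $0\le\lambda\le1$ we have
\[
K^{(1-\lambda)t+\lambda t'}\supset(1-\lambda)K^t+\lambda K^{t'}.
\]
By the monotonicity of mixed volumes and the general Brunn--Minkowski theorem \cite[Theorem~7.4.5]{Sch}, the function $\phi$ is concave. It is also nonincreasing, and it equals $M$ for all sufficiently negative $t$.

Fix $0<s<1$ and let $T_s=\{x\in K:\phi(\ip xu)\le sM\}$. If $\phi>sM$ on $(-\infty,\tau)$, then $|T_s|=0$. Otherwise there is a least $t<\tau$ with $\phi(t)\le sM$, and $T_s$ is the convex body $K^t$. In either case Proposition~\ref{prop:nested} gives $|T_s|\le\beta(s)|K|$. Since $c(K)=0$, Jensen's inequality and \eqref{eq:mean} show that
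\[
\phi(0)\ge\frac1{|K|}\int_K\phi(\ip xu)\,dx
=M\int_0^1\Bigl(1-\frac{|T_s|}{|K|}\Bigr)\,ds\ge\frac i{n+1}\,M .
\]
Raising this to the power $i$, we obtain \eqref{eq:mixed}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We begin with Theorem~\ref{thm:main}. Choose orthonormal coordinates $\R^n=\R^i\times\R^{n-i}$ so that $E$ and $G$ are coordinate subspaces containing $\R^i$. Let $S\subset\R^{n-i}$ be an $(n-i)$-dimensional simplex with centroid at the origin, and put
\[
\Sigma=\conv\{0,e_1,\dots,e_i\},\qquad
K_\varepsilon=\conv\bigl(\varepsilon S\cup\{e_1,\dots,e_i\}\bigr).
\]
Then $K_\varepsilon$ is an $n$-dimensional simplex, and
\[
\Sigma\subset K_\varepsilon\subset\Sigma+\varepsilon S,\qquad
c(K_\varepsilon)=p=\frac{e_1+\dots+e_i}{n+1}\in E .
\]
Let $u=-(e_1+\dots+e_i)/\sqrt i$. The half-space $p+u^+$ is given by $x_1+\dots+x_i\le\frac i{n+1}$. Therefore
\[
P_GK_\varepsilon\cap E\supset\Sigma,\qquad
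P_GK_\varepsilon\cap E\cap(p+u^+)\subset\frac i{n+1}\,\Sigma+\varepsilon P_GS .
\]
Intrinsic volumes are monotone and continuous, so for $K=K_\varepsilon-p$ we get
\[
\limsup_{\varepsilon\to0^+}\frac{V_i(P_GK\cap E\cap u^+)}{V_i(P_GK\cap E)}\le\Bigl(\frac i{n+1}\Bigr)^i .
\]
This proves that \eqref{eq:main}, \eqref{eq:sections}, and \eqref{eq:projections} are sharp. When all $L_j$ are unit balls, $V(K[i],\LL)$ is a constant multiple of $V_i(K)$. Hence \eqref{eq:mixed} is sharp as well.

For Theorem~\ref{thm:centroids}, let $\ell$ be a maximizer in \eqref{eq:Dnk}. As in \cite{MRTY}, consider the thin bodies
\[
K_\varepsilon=\{(t,y,w)\in[0,1]\times\R^{k-1}\times\R^{n-k}:\ \|y\|_\infty\le\varepsilon\ell(t),\ \|w\|_\infty\le\varepsilon t\},
\]
and let $E=\R\times\R^{k-1}\times\{0\}$. By Fubini's theorem,
\[
\ip{c(K_\varepsilon)}{e_1}=\frac{I_{n-k+1}(\ell)}{I_{n-k}(\ell)},\qquad
\ip{c(P_EK_\varepsilon)}{e_1}=\frac{I_1(\ell)}{I_0(\ell)} .
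\]
Since $w_{K_\varepsilon}(e_1)=1$, equality holds in \eqref{eq:width}. Since $\diam K_\varepsilon\to1$ as $\varepsilon\to0^+$, the constant in \eqref{eq:diam} is also optimal. \qed

\section{One-dimensional comparison inequalities}\label{sec:oned}

Both lemmas of this section rest on Chebyshev's integral inequality, which we use in the following form. Let $\omega>0$ be integrable on $(0,1)$. Let $q\ge0$ be nondecreasing with $0<\int_0^1q\omega<\infty$, and let $f$ be bounded and nondecreasing. Then
\begin{equation}\label{eq:cheb}
\frac{\int_0^1fq\,\omega\,dt}{\int_0^1q\,\omega\,dt}\ge\frac{\int_0^1f\omega\,dt}{\int_0^1\omega\,dt}.
\end{equation}
This follows by integrating $(f(t)-f(t'))(q(t)-q(t'))\omega(t)\omega(t')\ge0$ over the unit square.

The first lemma is a truncated version of the comparison with a cone that underlies the Rogers--Shephard inequality for sections and projections \cite{RS}.

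\begin{lemma}\label{lem:truncation}
Let $1\le i\le n-1$, let $\Omega\subset\R^{n-i}$ be a convex body, and let $\rho\ge0$ be a concave function on $\Omega$ that attains its maximum $M>0$. Then for $0\le s\le1$,
\[
\int_\Omega\min\{\rho,sM\}^i\le\beta(s)\int_\Omega\rho^i .
\]
\end{lemma}

\begin{proof}
We may assume that $M=1=\rho(x_0)$. Put $N(t)=|\{\rho>t\}|$. If $0\le t<t'<1$, then by concavity
\[
\{\rho>t'\}\supset\frac{t'-t}{1-t}\,x_0+\frac{1-t'}{1-t}\,\{\rho>t\}.
\]
Hence $q(t)=N(t)/(1-t)^{n-i}$ is nondecreasing on $[0,1)$. With $\omega(t)=t^{i-1}(1-t)^{n-i}$, the layer cake formula gives
\[
\int_\Omega\min\{\rho,s\}^i=i\int_0^st^{i-1}N(t)\,dt=i\int_0^sq\,\omega\,dt .
\]
For $s=1$ the left-hand side is $\int_\Omega\rho^i$. It remains to apply \eqref{eq:cheb} with $f=\mathbf 1_{(s,1)}$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $1\le k\le n-1$. Let $h$ be concave and $\ell$ affine on $[0,1]$, both nonnegative and not identically zero. Then
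\[
\frac{\int_0^1t\,h^{n-k}\ell^{k-1}\,dt}{\int_0^1h^{n-k}\ell^{k-1}\,dt}-\frac{I_1(\ell)}{I_0(\ell)}\le D_{n,k}.
\]
\end{lemma}

\begin{proof}
The function $h$ is positive on $(0,1)$, and $t/h(t)$ is nondecreasing there. Apply \eqref{eq:cheb} with
\[
\omega=h^{n-k}\ell^{k-1},\qquad q(t)=\bigl(t/h(t)\bigr)^{n-k},\qquad f(t)=t .
\]
It shows that the first quotient is at most $I_{n-k+1}(\ell)/I_{n-k}(\ell)$. The claim now follows from \eqref{eq:Dnk}.
\end{proof}

\section{Proof of Proposition~\ref{prop:fibers}}\label{sec:prop1}

Put $M=\max_z|P_FK_z|^{1/i}>0$.

\subsection{A concave function on $K$}

For $z\in Z$ and $t\in\R$, let
\[
Q(z,t)=P_F\{x\in K_z:\ip xu\ge t\},\qquad g(z,t)=|Q(z,t)|^{1/i},
\]
and let $\mathcal D$ be the set of pairs $(z,t)$ for which $Q(z,t)$ is non-empty. Since $K$ is convex,
\[
Q\bigl((1-\lambda)(z,t)+\lambda(z',t')\bigr)\supset(1-\lambda)Q(z,t)+\lambda Q(z',t')
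\]
for $(z,t),(z',t')\in\mathcal D$ and $0\le\lambda\le1$. Thus $\mathcal D$ is convex, and $g$ is concave on $\mathcal D$ by the Brunn--Minkowski inequality in $F$. Consequently,
\[
r(x)=g\bigl(P_Zx,\ip xu\bigr)
\]
is a concave function on $K$ with values in $[0,M]$. The centroid $c(K)=0$ is an interior point of $K$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
|P_F(K_0\cap u^+)|^{1/i}=r(0)\ge\frac1{|K|}\int_Kr(x)\,dx
=M\int_0^1\Bigl(1-\frac{|T_s|}{|K|}\Bigr)\,ds,
\end{equation}
where $T_s=\{x\in K:r(x)\le sM\}$. In view of \eqref{eq:mean}, it is enough to prove that
\begin{equation}\label{eq:level}
|T_s|\le\beta(s)|K|,\qquad0<s<1 .
\end{equation}

\subsection{The unweighted size of $T_s$}

Fix $s$. For $z\in Z$, let $A_z\subset F$ be the union of those sets $Q(z,t)$, $(z,t)\in\mathcal D$, for which $g(z,t)\le sM$. The compact sets $Q(z,t)$ increase as $t$ decreases, so $A_z$ is either empty or the union of an increasing sequence of them. It is therefore measurable, and
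\begin{equation}\label{eq:Az}
|A_z|\le(sM)^i .
\end{equation}
If $x\in T_s\cap K_z$, then $P_Fx\in Q(z,\ip xu)$ and $g(z,\ip xu)\le sM$. Hence
\begin{equation}\label{eq:shadow}
P_F(T_s\cap K_z)\subset A_z .
\end{equation}

If $i=n$, then $Z=\{0\}$, $M^n=|K|$, and $\beta(s)=s^n$. In this case \eqref{eq:level} follows at once from \eqref{eq:Az} and \eqref{eq:shadow}. From now on let $i<n$.

\subsection{The weighted size of $T_s$}

Let $W=(Z\oplus F)^\perp$. For $p\in P_{Z\oplus F}K$, replace the fiber $K\cap(p+W)$ by the closed ball in $p+W$ with center $p$ and the same volume. The union $K^*$ of these balls is the Schwarz symmetral of $K$. It is a convex body by the Brunn--Minkowski inequality, and $|K^*|=|K|$. If $W=\{0\}$, we take $K^*=K$ and omit the integrations over $W$ below.

For $z\in Z$ and $w\in W$, put
\[
C(z,w)=\{y\in F:z+y+w\in K^*\},\qquad\rho(z+w)=|C(z,w)|^{1/i}.
\]
The function $\rho$ is concave on the convex body $\Omega=P_{F^\perp}K^*$ in $F^\perp=Z\oplus W$, and it vanishes outside $\Omega$. Moreover, $C(z,w)\subset P_FK_z$, with equality for $w=0$. Therefore
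\[
\max_\Omega\rho=M,\qquad\int_\Omega\rho^i=|K| .
\]

Fix $z$. By \eqref{eq:shadow}, Fubini's theorem, and \eqref{eq:Az},
\[
\begin{aligned}
|T_s\cap K_z|&\le\int_{A_z}|K\cap(z+y+W)|\,dy=\int_{A_z}|K^*\cap(z+y+W)|\,dy\\
&=\int_W|A_z\cap C(z,w)|\,dw\le\int_W\min\{\rho(z+w),sM\}^i\,dw .
\end{aligned}
\]
Integrating over $z\in Z$ and using Lemma~\ref{lem:truncation}, we arrive at
\[
|T_s|\le\int_\Omega\min\{\rho,sM\}^i\le\beta(s)|K| .
\]
This is \eqref{eq:level}, and \eqref{eq:fibers} now follows from \eqref{eq:jensen}. \qed

\section{Proof of Proposition~\ref{prop:nested}}\label{sec:prop2}

Put $m=n-i$. For a convex body $P$, write
\[
v(P)=\frac{n!}{i!}\,V(P[i],\LL).
\]
We shall construct convex bodies $\Delta(K')\subset\Delta(K)$ in $\R^m\times\R^i$ of volumes $|K'|$ and $|K|$, whose largest sections parallel to $\R^i$ have volumes $v(K')$ and $v(K)$.

\subsection{Reduction to lattice polytopes}

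Both $s$ and $|K'|/|K|$ depend continuously on the bodies. Approximating $K'$ from inside and $K$ from outside, we may assume that $K'\subset K$ and all $L_j$ are rational polytopes. By toric resolution of singularities \cite[Chapter~11]{CLS}, there is a lattice polytope $Q$ whose normal fan is smooth and refines the normal fans of all these polytopes. Adding to each of them the same small rational multiple of $Q$, we may assume that they all have the normal fan of $Q$. A common dilation then makes them lattice polytopes.

Let $X$ be the smooth complex projective toric variety of this fan. We use the following standard facts \cite{CLS,Fu}. A lattice polytope $P$ with this normal fan defines a very ample divisor $D_P$ supported outside the torus. The space $H^0(X,lD_P)$ consists of the Laurent polynomials with exponents in $lP$. Writing $D_j=D_{L_j}$, we have
\begin{equation}\label{eq:intersection}
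D_P^n=n!\,|P|,\qquad D_P^i\cdot D_1\cdots D_m=n!\,V(P[i],\LL).
\end{equation}

\subsection{Okounkov bodies}

By Bertini's theorem, there is a flag
\[
X=Y_0\supset Y_1\supset\dots\supset Y_n
\]
of smooth irreducible subvarieties, with $\dim Y_j=n-j$, such that the point $Y_n$ lies in the torus and, for $j\le m$, the variety $Y_j$ is cut out on $Y_{j-1}$ by a member of $|D_j|$. Put $Y=Y_m$.

The flag assigns a vector $\nu(f)\in\Z_{\ge0}^n$ to each nonzero section $f$ of a line bundle. Its first entry is the order of vanishing of $f$ along $Y_1$. One then divides by this power of the equation of $Y_1$, restricts to $Y_1$, and repeats. For $P\in\{K',K\}$, let $\Gamma_l(P)$ be the set of values of $\nu$ on $H^0(X,lD_P)\setminus\{0\}$. The Okounkov body $\Delta(P)$ is the closed convex hull of $\bigcup_{l\ge1}\frac1l\Gamma_l(P)$.

We need three general results, which hold for any such flag on a projective variety of dimension $d$ and any ample divisor $D$.
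\begin{itemize}
\item[(a)] The number of values of $\nu$ on the nonzero elements of a finite-dimensional space of sections of a line bundle equals the dimension of that space \cite[Section~1.1]{LM}.
\item[(b)] The Okounkov body of $D$ is a convex body of volume $D^d/d!$ \cite[Theorem~A]{LM}.
\item[(c)] If $C$ is a compact convex subset of the interior of the Okounkov body, then for all large $l$ every point of $lC\cap\Z^d$ is a value of $\nu$ on $H^0(lD)$. This follows from \cite[Theorem~1.6]{KK}, because the graded semigroup of values generates $\Z^{d+1}$ \cite[Lemma~2.2]{LM}.
\end{itemize}

Since $Y_n$ lies in the torus, $\nu(f)$ depends only on the Laurent polynomial $f$, and not on the divisor of which it is regarded as a section. Together with (b) and \eqref{eq:intersection}, this gives
\begin{equation}\label{eq:okounkov}
\Delta(K')\subset\Delta(K),\qquad|\Delta(P)|=|P| .
\end{equation}

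\subsection{Sections of Okounkov bodies}

For $a\in\R^m$, let $\Delta(P)_a=\{b\in\R^i:(a,b)\in\Delta(P)\}$.

For large $l$, every section of $lD_P$ on $Y$ extends to $X$, by Serre's vanishing theorem. If $f|_Y\ne0$, then the first $m$ entries of $\nu(f)$ vanish, and the remaining ones form the value of $f|_Y$ for the flag $Y_m\supset\dots\supset Y_n$. So $\Delta(P)_0$ contains the Okounkov body of $D_P|_Y$. By (b) and \eqref{eq:intersection},
\begin{equation}\label{eq:slice0}
|\Delta(P)_0|\ge\frac{D_P^i\cdot Y}{i!}=v(P).
\end{equation}

Next we claim that
\begin{equation}\label{eq:slices}
|\Delta(P)_a|\le v(P)
\end{equation}
whenever $a$ is interior to the projection of $\Delta(P)$ onto $\R^m$. The left-hand side is continuous in such $a$, so we may assume that $a$ is rational. Take $l$ with $la\in\Z^m$. If $(la,b)\in\Gamma_l(P)$, then by the definition of $\nu$ the vector $b$ is the value of a nonzero section on $Y$ of the divisor $lD_P-\sum_jla_jD_j$. Each $a_j$ is nonnegative, and each $D_j$ has a section that does not vanish identically on $Y$. By (a), the number of such $b$ is therefore at most
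\[
\dim H^0\Bigl(Y,\,lD_P-\sum_jla_jD_j\Bigr)\le\dim H^0(Y,lD_P)=\bigl(v(P)+o(1)\bigr)l^i .
\]
The last equality is the asymptotic Riemann--Roch formula, combined with \eqref{eq:intersection}.

Now let $C$ be a convex body in the interior of $\Delta(P)_a$. Then $\{a\}\times C$ lies in the interior of $\Delta(P)$. By (c), the number of such $b$ is at least $(|C|-o(1))\,l^i$ as $l\to\infty$. Hence $|C|\le v(P)$, and \eqref{eq:slices} follows.

\subsection{Conclusion}

Let $\Omega$ be the projection of $\Delta(K)$ onto $\R^m$, and put $\rho(a)=|\Delta(K)_a|^{1/i}$. This function is concave and upper semicontinuous on $\Omega$. By \eqref{eq:slice0}, its maximum $M$ satisfies $M^i\ge v(K)$. Since $v(K')=s^iv(K)$, it follows from \eqref{eq:okounkov} and \eqref{eq:slices} that
\[
|\Delta(K')_a|\le\min\{\rho(a),sM\}^i
\]
for almost every $a\in\Omega$. Lemma~\ref{lem:truncation} and \eqref{eq:okounkov} now give
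\[
|K'|=\int_\Omega|\Delta(K')_a|\,da\le\beta(s)\int_\Omega\rho^i=\beta(s)|K|,
\]
as required. \qed

\section{Proof of the bounds in Theorem~\ref{thm:centroids}}\label{sec:centroids}

Here we compare the weighted and unweighted fibers by localization, following \cite{MRTY}. Let $\Omega$ be the interior of $P_EK$ in $E$. For $y\in\Omega$ put
\[
\xi(y)=\ip yu,\qquad h(y)=|K\cap(y+E^\perp)|^{1/(n-k)} .
\]
The function $h$ is positive, bounded, and concave, and hence continuous on $\Omega$. Since $u\in E$,
\[
\gamma:=\ip{c(K)}u=\frac{\int_\Omega\xi\,h^{n-k}}{\int_\Omega h^{n-k}},\qquad
\ip{c(P_EK)}u=\frac1{|\Omega|}\int_\Omega\xi .
\]
We may assume that $w_K(u)=1$. Because $u$ can be replaced by $-u$, it suffices to show that $\gamma-\ip{c(P_EK)}u\le D_{n,k}$. For $k=1$ this is Lemma~\ref{lem:shift}.

Let $k\ge2$, and suppose that the inequality fails. Then
\[
\int_\Omega(\gamma-D_{n,k}-\xi)>0,\qquad\int_\Omega(\xi-\gamma)h^{n-k}=0 .
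\]
We use the localization lemma in the form \cite[Corollary~2.4]{KLS}. It says that if $\varphi$ and $\psi$ are bounded continuous functions on a bounded open convex set in $\R^k$, with $\int\varphi>0$ and $\int\psi=0$, then the same two relations hold on some segment of that set with respect to a weight $\ell^{k-1}$, where $\ell$ is affine and nonnegative. Parametrizing the segment by $[0,1]$, we obtain
\begin{equation}\label{eq:needle}
\int_0^1(\gamma-D_{n,k}-\xi)\,\ell^{k-1}\,dt>0,\qquad
\int_0^1(\xi-\gamma)\,h^{n-k}\ell^{k-1}\,dt=0 .
\end{equation}
Choose the orientation so that $\xi=\xi_0+\delta t$ on the segment, with $\delta\ge0$. Then $\delta\le w_K(u)=1$. Solving the second relation in \eqref{eq:needle} for $\gamma$ and substituting into the first, we find
\[
D_{n,k}<\delta\left(\frac{\int_0^1t\,h^{n-k}\ell^{k-1}\,dt}{\int_0^1h^{n-k}\ell^{k-1}\,dt}-\frac{I_1(\ell)}{I_0(\ell)}\right).
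\]
By Lemma~\ref{lem:shift}, the right-hand side is at most $\delta D_{n,k}\le D_{n,k}$. This contradiction proves \eqref{eq:width}. To obtain \eqref{eq:diam}, take $u$ parallel to $P_Ec(K)-c(P_EK)$ and note that no width of $K$ exceeds its diameter. \qed

\begin{thebibliography}{99}

\bibitem{CLS} D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric Varieties}, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{F} M.~Fradelizi, \emph{Sections of convex bodies through their centroid}, Arch. Math. \textbf{69} (1997).

\bibitem{FMY} M.~Fradelizi, M.~Meyer, and V.~Yaskin, \emph{On the volume of sections of a convex body by cones}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{Fu} W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{G} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960).

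\bibitem{JL} C.~Jiang and Z.~Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. \textbf{305} (2023).

\bibitem{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. \textbf{13} (1995).

\bibitem{KK} K.~Kaveh and A.~G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012).

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{LX} B.~Lehmann and J.~Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem{MM} E.~Makai, Jr. and H.~Martini, \emph{The cross-section body, plane sections of convex bodies and approximation of convex bodies, I}, Geom. Dedicata \textbf{63} (1996).

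\bibitem{MNRY} M.~Meyer, F.~Nazarov, D.~Ryabogin, and V.~Yaskin, \emph{Gr\"unbaum-type inequality for log-concave functions}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem{MRTY} S.~Myroshnychenko, D.~Ryabogin, K.~Tatarko, and V.~Yaskin, \emph{The sharp bound on the distance between the centers of mass of a convex body and its boundary}, arXiv:2611.11635.

\bibitem{MSZ} S.~Myroshnychenko, M.~Stephen, and N.~Zhang, \emph{Gr\"unbaum's inequality for sections}, J. Funct. Anal. \textbf{275} (2018).

\bibitem{MTY} S.~Myroshnychenko, K.~Tatarko, and V.~Yaskin, \emph{How far apart can the projection of the centroid of a convex body and the centroid of its projection be?}, Math. Ann. \textbf{390} (2024).

\bibitem{RS} C.~A. Rogers and G.~C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958).

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

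\bibitem{SY} M.~Stephen and V.~Yaskin, \emph{Applications of Gr\"unbaum-type inequalities}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{SZ} M.~Stephen and N.~Zhang, \emph{Gr\"unbaum's inequality for projections}, J. Funct. Anal. \textbf{272} (2017).

\end{thebibliography}

\end{document}
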